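\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\langle D\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Half-period shifts and scattering]{Half-period shifts and scattering for the quadratic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Guo and Shen on radial solutions of the quadratic Klein-Gordon equation: small energy scattering in 3D and 4D, and the dichotomy between scattering and blow-up below the ground state in 4D. The normal form is replaced by a comparison of $u(t)$ with $u(t+\pi)$. In 4D, scattering then follows from two inequalities, with an explicit space-time bound.
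\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of real solutions to
\begin{equation}\label{main}
\partial_t^2u-\Delta u+u=u^2,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1\times L^2,
\end{equation}
on $\R\times\R^d$, where $d=3$ or $d=4$.

For the odd nonlinearities $\pm|u|^pu$ with $4/d<p<4/(d-2)$, energy scattering is known in the defocusing case \cite{Br,Na}, and below the ground state in the focusing case \cite{IMN}. The mass-critical power $p=4/d$ was treated by Killip, Stovall and Visan \cite{KSV} for $d=2$, and by Cheng, Guo and Masaki \cite{CGM} for $d\ge3$. Both works use concentration compactness and the scattering theory of the mass-critical Schr\"odinger equation (see \cite{Do}), which governs the low frequencies.

By its size, $u^2$ is mass-critical in 4D and mass-subcritical in 3D, but it is not resonant. Klainerman \cite{Kl} and Shatah \cite{Sh} proved scattering in 3D for small, smooth, localized data. Schottdorf \cite{Sc} reached small data in the energy space by means of $U^p$ and $V^p$ spaces. Guo and Shen \cite{GS} combined a normal form with radial Strichartz estimates, following \cite{GN}, and obtained the two theorems below. Our aim is a simpler proof of both.

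Fix $0<\kappa<1/42$. In the notation \eqref{spaces}, let
\[
S(I)=\begin{cases}
\big(\frac12,\frac3{10}-\kappa,\frac25-3\kappa\,\big|\,\frac7{10}+\kappa\big)_I,& d=3,\\[3pt]
\big(\frac12,\frac5{14}-\kappa,\frac37-4\kappa\,\big|\,\frac{11}{14}+\kappa\big)_I,& d=4.
\end{cases}
\]
The first theorem deals with small data.

\begin{thm}[\cite{GS}]\label{small}
Let $d\in\{3,4\}$, and let $(u_0,u_1)$ be radial and sufficiently small in $H^1\times L^2$. Then \eqref{main} has a unique solution $u\in C(\R;H^1)\cap S(\R)$, and there are $u_\pm\in H^1$ with
\begin{equation}\label{scat}
\big\|u-i\D^{-1}\partial_tu-e^{it\D}u_\pm\big\|_{H^1}\to0\quad\text{as }t\to\pm\infty.
\end{equation}
\end{thm}

For large data, the threshold is expressed through the conserved energy
\[
E(u,u_t)=\int \tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac12u^2-\tfrac13u^3\,dx
\]
and the ground state $Q$, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^2$. In $\R^4$, Weinstein's sharp inequality \cite{We} reads
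\begin{equation}\label{GN}
\frac23\|f\|_3^3\le\frac{\|f\|_2}{\|Q\|_2}\|\nabla f\|_2^2,\qquad f\in H^1,
\end{equation}
with equality for $f=Q$. In particular $2E(Q,0)=\|Q\|_2^2$.

\begin{thm}[\cite{GS}]\label{large}
Let $d=4$, and let $(u_0,u_1)\in H^1\times L^2$ be radial with
\[
\eta:=1-E(u_0,u_1)/E(Q,0)>0.
\]
\begin{itemize}
\item[(a)] If $\|u_0\|_2>\|Q\|_2$, the solution blows up in finite time, in both time directions.
\item[(b)] If $\|u_0\|_2<\|Q\|_2$, the solution is global, lies in $C(\R;H^1)\cap S(\R)$, and satisfies \eqref{scat} for some $u_\pm\in H^1$.
\end{itemize}
\end{thm}

In case (b) our proof also gives $\|u\|_{L^2(\R;L^4)}\le Ce^{C/\eta}$, with an absolute constant $C$.

\begin{rem}
(a) At low frequency $u$ behaves like a harmonic oscillator, so $u(t+\pi)$ is close to $-u(t)$. The difference $w(t)=u(t)-u(t+\pi)$ solves
\[
(\partial_t^2-\Delta+1)w=\big(u(t)+u(t+\pi)\big)\,w,
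\]
and the potential on the right nearly cancels at low frequency. This is the only way in which we use non-resonance.

(b) In 4D, let $N$ be the norm of $\nabla(u^2)$ in $L^2([0,T];L^{4/3})$. The equation for $w$ and one virial identity give, respectively,
\[
\|u\|_{L^2L^4}\lesssim1+N,\qquad \eta N^2\log\Lambda\lesssim\Lambda+\|u\|_{L^2L^4}^2\quad\text{for all }\Lambda>1.
\]
Taking $\Lambda$ large bounds $N$. This replaces the normal form, the perturbed Strichartz estimates, the $L^3$ decay on long intervals and the final bootstrap of \cite{GS}. The radial Strichartz estimates are needed in 4D only for the assertion $u\in S(\R)$.

(c) Several ideas are borrowed. Localized virial identities go back to \cite{OT}. They were used to prove scattering without concentration compactness by Dodson and Murphy \cite{DM1}, and for \eqref{main} in \cite{GS}, whose multiplier we use with a different weight. Logarithmic averaging over the radius appears in \cite{CKSTT,DM2}. The variational step adapts \cite[Proposition 2.12]{KSV}, and blow-up is the concavity argument of \cite{Le,PS}. The shift by $\pi$ exploits the same non-resonance as the normal form of \cite{Sh}; we are not aware of an earlier use of it in this problem.
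\end{rem}

\medskip
\noindent{\bf Notations}

$\bullet$ $L=\partial_t^2-\Delta+1$, $\D=(1-\Delta)^{1/2}$, $\vec z=(z,\partial_tz)$, $\HH=H^1\times L^2$ and $k^+=\max(k,0)$.

$\bullet$ $J=(1-\Delta)^{-1}$ and $M=1-J=-\Delta J$. The convolution kernels of $J$ and $\nabla J$ are integrable.

$\bullet$ $P_k$, $k\in\mathbb Z$, are the radial Littlewood-Paley projections to $2^{k-1}\le|\xi|\le2^{k+1}$.

$\bullet$ As in \cite{GS}, we write
\begin{equation}\label{spaces}
\begin{gathered}
\|f\|_{\dot B^{s_0}_p|\dot B^{s_1}_p}=\Big(\sum_{k\le0}4^{s_0k}\|P_kf\|_p^2\Big)^{1/2}+\Big(\sum_{k\ge0}4^{s_1k}\|P_kf\|_p^2\Big)^{1/2},\\
\big(\tfrac1q,\tfrac1p,s_0|s_1\big)_I=L^q\big(I;\dot B^{s_0}_p|\dot B^{s_1}_p\big).
\end{gathered}
\end{equation}

$\bullet$ $L^q_TL^p=L^q([0,T];L^p)$, and similarly for other spatial norms.

$\bullet$ We say that $z$ \emph{scatters} if $\|\vec z(t)-\vec z_+(t)\|_\HH\to0$ as $t\to+\infty$ for some solution of $Lz_+=0$. This is \eqref{scat} for the sign $+$. Since \eqref{main} is reversible, we only consider $t\ge0$.

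\section{Small energy scattering and half-period estimates}

Since $H^1\subset L^4$, the map $u\mapsto u^2$ is locally Lipschitz from $H^1$ to $L^2$. By the standard contraction argument, \eqref{main} has a maximal solution with $\vec u\in C(I;\HH)$, unique in $C(I;H^1)$. It conserves energy and radial symmetry, and it is global if $\|\vec u(t)\|_\HH$ stays bounded. For real $z$ with $Lz=F$, the function $U=z-i\D^{-1}\partial_tz$ satisfies $\|U\|_{H^1}=\|\vec z\|_\HH$ and
\begin{equation}\label{duh}
U(t)=e^{it\D}U(0)-i\int_0^te^{i(t-s)\D}\D^{-1}F(s)\,ds.
\end{equation}
We quote two linear estimates.

\begin{lem}[Strichartz estimates]\label{str}
{\rm(a)} If $d=4$ and $Lz=F$, then, uniformly in $T$,
\[
\|z\|_{L^2_TL^4}\lesssim\|\vec z(0)\|_\HH+\|F\|_{L^2_TW^{1,4/3}}.
\]
{\rm(b)} Let $2\le q,p<\infty$ and $(d-1)(\frac12-\frac1p)<\frac1q<(d-\frac12)(\frac12-\frac1p)$. For radial $f$,
\[
\|e^{it\D}P_kf\|_{L^q(\R;L^p)}\lesssim2^{\sigma k}\|P_kf\|_2,\qquad
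\sigma=\begin{cases}\frac d2-\frac dp-\frac2q,&k\le0,\\[2pt] 1+\frac1q+\frac{d-2}p-\frac d2,&k\ge0.\end{cases}
\]
\end{lem}

Part (a) is the Keel-Tao endpoint \cite{KT}; see \cite[\S2.2]{CGM} for a sharper form. Indeed, at frequency $\langle\xi\rangle\sim2^k$ the $L^1\to L^\infty$ norm of $e^{it\D}$ is $O(2^{3k}|t|^{-2})$. The homogeneous and retarded endpoint constants are therefore $O(2^{3k/4})$ and $O(2^{3k/2})$, and the pieces of \eqref{duh} can be summed over $k\ge0$. Part (b) is from \cite[\S3]{GHN}, which builds on \cite{GW}; for $d=3$ see also \cite[Lemma 3.1]{GNW}.

We use (b) in three cases:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
d&q&1/p&\sigma\ (k\le0)&\sigma\ (k\ge0)\\ \hline
3&2&3/10-\kappa&-2/5+3\kappa&3/10-\kappa\\
4&2&5/14-\kappa&-3/7+4\kappa&3/14-2\kappa\\
3&3&4/11&-17/66&13/66
\end{array}
\end{equation}
Square summing the first two rows gives $\|e^{it\D}f\|_{S(\R)}\lesssim\|f\|_{H^1}$ for radial $f$. By \eqref{duh} and Minkowski's inequality, for radial $z$ with $\vec z(0)\in\HH$,
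\begin{equation}\label{crit}
Lz\in L^1([0,\infty);L^2)\quad\Longrightarrow\quad z\in S([0,\infty))\text{ and $z$ scatters.}
\end{equation}

Next we decompose the solution. For a function $f$ of time, set
\[
Af(t)=\int_0^\pi f(t+s)\sin s\,ds,\qquad Bf(t)=f(t)+f(t+\pi)-Af(t).
\]
These operators commute with $\partial_t$, $L$ and $M$. They map $L^q([0,T+\pi])$ to $L^q([0,T])$ with norm at most $4$, for functions with values in any Banach space.

\begin{lem}[Half-period decomposition]\label{dec}
Let $u$ be a global solution of \eqref{main}, and put
\[
w(t)=u(t)-u(t+\pi),\qquad h=Mu,\qquad \rho=AJ(u^2).
\]
Then
\begin{equation}\label{sys}
2u=w+Bh+\rho,\qquad Lh=M(u^2),\qquad Lw=w\,(Bh+\rho).
\end{equation}
\end{lem}

\begin{proof}
The function $g=Ju=u-h$ is in $C^2(\R;H^1)$ and satisfies $g''+g=-h+J(u^2)$. Two integrations by parts give
\[
g(t)+g(t+\pi)=A(g''+g)(t)=-Ah(t)+\rho(t).
\]
Adding $h(t)+h(t+\pi)$, we get $u(t)+u(t+\pi)=Bh(t)+\rho(t)$. This proves the first identity. It also proves the third, because $Lw=u(t)^2-u(t+\pi)^2$. The second is immediate.
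\end{proof}

\subsection{3D case}

Let $\alpha=17/66$, and define
\[
Z=\dot B^{\alpha}_{11/4}\big|\dot B^{1/2}_{11/4},\qquad X_T=L^3_TZ,\qquad
\|G\|_{Y_T}=\sum_{l\in\mathbb Z}2^{\alpha|l|}\|P_lG\|_{L^{3/2}_TL^{11/7}}.
\]
Bernstein's inequality costs $2^{9k/22}$ from $L^2$ to $L^{11/4}$, and $2^{15k/44}$ from $L^{11/4}$ to $L^4$. Since $\frac9{22}+\frac12<1$ and $\alpha<\frac{15}{44}<\frac12$, we have
\begin{equation}\label{emb}
H^1\subset Z\subset L^4.
\end{equation}

\begin{lem}[Linear estimate]\label{lin}
Let $Lz=F+G$, with $z,F,G$ radial. Then, uniformly in $0<T\le\infty$,
\[
\|z\|_{X_T}+\|z\|_{S([0,T))}\lesssim\|\vec z(0)\|_\HH+\|F\|_{L^1_TL^2}+\|G\|_{Y_T}.
\]
If the right side is finite for $T=\infty$, then $z$ scatters.
\end{lem}

\begin{proof}
By \eqref{table}, $e^{it\D}$ maps radial $H^1$ functions boundedly into $X_\infty\cap S(\R)$. This handles the data and $F$ in \eqref{duh}. The dual of the third row gives, on any interval $I$,
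\[
\Big\|\int_Ie^{-is\D}P_lG(s)\,ds\Big\|_2\lesssim2^{\alpha|l|}\|P_lG\|_{L^{3/2}(I;L^{11/7})}.
\]
The Christ-Kiselev lemma \cite{CK} says that an integral operator bounded from $L^a_t$ to $L^b_t$, with $a<b$ and Banach space values, stays bounded when restricted to $s<t$. It applies with $a=3/2$ and $b\in\{2,3\}$, and we sum over $l$. The same display shows that $e^{-it\D}U(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\begin{lem}[Bilinear estimate]\label{bil}
Uniformly in $0<T\le\infty$,
\[
\|f\,Mg\|_{Y_T}+\|M(fg)\|_{Y_T}\lesssim\|f\|_{X_T}\|g\|_{X_T}.
\]
\end{lem}

\begin{proof}
Normalize both norms on the right to $1$, and let $\tau=\alpha+\frac12=\frac{50}{66}$. Then $\|P_jf\|_{L^3_TL^{11/4}}\le2^{\alpha|j|-\tau j^+}$, and likewise for $g$.

Consider $P_l(P_jf\,P_kg)$, and let $m$ and $n$ be the least and the greatest of $j,k,l$. This term vanishes unless the middle index is at least $n-3$. So each pair $(m,n)$ comes from $O(1)$ triples, and
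\[
|j|+|k|+|l|\le|m|+2|n|+3,\qquad j^++k^+\ge m^++n^+-3.
\]
Use H\"older's inequality, with Bernstein's inequality at the lowest frequency: from $L^{11/4}$ to $L^{11/3}$ for an input, or from $L^{11/8}$ to $L^{11/7}$ for the output. In either case
\[
\|P_l(P_jf\,P_kg)\|_{L^{3/2}_TL^{11/7}}\lesssim2^{3m/11}\|P_jf\|_{L^3_TL^{11/4}}\|P_kg\|_{L^3_TL^{11/4}}.
\]
Inserting $M$ in front of $P_k$ or $P_l$ gains a factor $O(\min(1,4^n))$. Hence the triple contributes to either $Y_T$ norm at most a constant times
\[
2^{3m/11+\alpha|m|-\tau m^+}\cdot\min(1,4^n)\,2^{2\alpha|n|-\tau n^+}\le2^{-|m|/66}\,2^{-|n|/66}.
\]
This is summable over $(m,n)\in\mathbb Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small} for $d=3$]
Let $\eps=\|(u_0,u_1)\|_\HH$ be small. We have $2E=\|\vec u\|_\HH^2+O(\|\vec u\|_\HH^3)$, so by continuity $u$ is global and $\sup_t\|\vec u(t)\|_\HH\lesssim\eps$. By \eqref{emb}, the function $y(T)=\|u\|_{X_{T+\pi}}$ is finite and continuous, with $y(0)\lesssim\eps$ and $y(T)\le\|u\|_{X_T}+C\eps$.

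Since $\|u^2\|_2=\|u\|_4^2\lesssim\|u\|_Z\min(\eps,\|u\|_Z)$, we have
\[
\|\rho\|_{X_T}\lesssim\|\rho\|_{L^3_TH^2}\lesssim\eps y,\qquad
\|w\rho\|_{L^1_TL^2}\lesssim\|w\|_{L^3_TL^4}\|\rho\|_{L^{3/2}_TH^2}\lesssim y^3.
\]
As $Bh=MBu$, Lemma \ref{bil} gives
\[
\|M(u^2)\|_{Y_{T+\pi}}+\|w\,Bh\|_{Y_T}\lesssim y^2.
\]
Apply Lemma \ref{lin} to $h$ on $[0,T+\pi]$ and to $w$ on $[0,T]$. Then \eqref{sys} yields
\[
y\lesssim\eps+\eps y+y^2+y^3,
\]
and by continuity $y(T)\lesssim\eps$ for all $T$.

The bounds above now hold with $T=\infty$. By Lemma \ref{lin}, $w$ and $h$ lie in $S([0,\infty))$ and scatter. The same is true of $Bh$, since $B$ maps free solutions to free solutions.

It remains to treat $\rho$. We have $u^2\in L^{3/2}_tL^2\cap L^\infty_tL^2\subset L^2_tL^2$, so $\rho\in L^2_tH^2$. By Bernstein's inequality $L^2_tH^2\subset S$, because $\frac25-3\kappa>0$ and $\frac7{10}+\kappa+3(\frac15+\kappa)<2$. Finally $\partial_t\rho(t)=-\int_0^\pi J(u^2)(t+s)\cos s\,ds$, so
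\[
\|\vec\rho(t)\|_\HH\lesssim\int_t^{t+\pi}\|u(s)^2\|_2\,ds\to0\quad\text{as }t\to\infty.
\]
Thus $u=\frac12(w+Bh+\rho)$ lies in $S([0,\infty))$ and scatters.
\end{proof}

\subsection{4D case}

Here Theorem \ref{small} is a special case of Theorem \ref{large}(b), whose proof uses no small data theory. What we need from Lemma \ref{dec} is the following estimate, which requires neither smallness nor symmetry. Put
\[
N(T)=\|\nabla(u^2)\|_{L^2_TL^{4/3}}.
\]

\begin{prop}\label{key}
Let $d=4$, and let $u$ be a global solution with $\sup_t\|\vec u(t)\|_\HH\le K$. Then for every $T>0$, $N(T)$ is finite and
\[
\|u\|_{L^2_TL^4}\lesssim_K1+N(T).
\]
\end{prop}

\begin{proof}
We have $\|\nabla(u^2)\|_{4/3}\le2\|u\|_4\|\nabla u\|_2\lesssim_K1$. Hence $N=N(T)$ is finite and $N(T+\pi)\lesssim_K1+N$. From $M=-\operatorname{div}J\nabla=1-J$ and Sobolev's inequality in $\R^4$,
\[
\|M(u^2)\|_{W^{1,4/3}}\lesssim\|\nabla(u^2)\|_{4/3},\qquad
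\|J(u^2)\|_4\lesssim\|u^2\|_2\lesssim\|\nabla(u^2)\|_{4/3}.
\]
The first bound and Lemma \ref{str}(a) control $h$ in $L^2_{T+\pi}L^4$, and the second controls $\rho$. We obtain
\begin{equation}\label{pot}
\|Bh+\rho\|_{L^2_TL^4}\lesssim_K1+N.
\end{equation}
Now use both expressions $Lw=w(Bh+\rho)=u(t)^2-u(t+\pi)^2$:
\begin{align*}
\|Lw\|_{L^2_TL^{4/3}}&\le\|w\|_{L^\infty_TL^2}\|Bh+\rho\|_{L^2_TL^4}\lesssim_K1+N,\\
\|\nabla Lw\|_{L^2_TL^{4/3}}&\le2N(T+\pi)\lesssim_K1+N.
\end{align*}
Lemma \ref{str}(a) gives $\|w\|_{L^2_TL^4}\lesssim_K1+N$. Together with \eqref{pot} and \eqref{sys}, this proves the claim.
\end{proof}

\section{Variational bounds and a virial/Morawetz estimate}

From now on $d=4$, and $u$ is the maximal solution with data as in Theorem \ref{large}. Write $\mu(t)=\|u(t)\|_2/\|Q\|_2$.

\subsection{Trapping and blow-up}

\begin{lem}\label{var}
{\rm(a)} If $\mu(0)>1$, then $\|u(t)\|_{H^1}^2>3\|Q\|_2^2$ throughout the lifespan.

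{\rm(b)} If $\mu(0)<1$, then $u$ is global, and for all $t$,
\[
1-\mu(t)\ge\eta/2,\qquad\|\vec u(t)\|_\HH\le2\|Q\|_2.
\]
\end{lem}

\begin{proof}
Since $2E(u,u_t)=(1-\eta)\|Q\|_2^2$, inequality \eqref{GN} gives
\begin{equation}\label{trap}
\|u_t\|_2^2+(1-\mu)\|\nabla u\|_2^2\le(1-\mu^2-\eta)\|Q\|_2^2.
\end{equation}
This excludes $\mu(t)=1$, so $1-\mu(t)$ never changes sign. If $\mu>1$, dividing by $1-\mu$ gives $\|\nabla u\|_2^2>(1+\mu)\|Q\|_2^2$, and (a) follows. If $\mu<1$, then \eqref{trap} gives
\[
\eta\le1-\mu^2\le2(1-\mu),\qquad\|\nabla u\|_2^2\le2\|Q\|_2^2,\qquad\|u_t\|_2^2\le\|Q\|_2^2,
\]
and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}(a)]
Let $y(t)=\|u(t)\|_2^2>0$. By the equation and Lemma \ref{var}(a),
\[
y''=5\|u_t\|_2^2+\|u\|_{H^1}^2-6E(u,u_t)\ge5\|u_t\|_2^2+3\eta\|Q\|_2^2.
\]
Suppose that $u$ exists for all $t\ge0$. Then $y'(t_0)>0$ for some $t_0$. By the Cauchy-Schwarz inequality $yy''\ge\frac54(y')^2$, so $y^{-1/4}$ is concave. A positive concave function on $[t_0,\infty)$ cannot have negative slope at $t_0$, so we have a contradiction.
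\end{proof}

\subsection{Virial/Morawetz estimate}

We choose the weight so that all quadratic error terms have a favourable sign. The cubic error is then reduced by averaging over the radius.

\begin{prop}\label{vir}
If $\mu(0)<1$, then for all $T>0$ and $\Lambda>1$,
\[
\eta\,N(T)^2\log\Lambda\lesssim\Lambda+\int_0^T\|u(t)\|_3^3\,dt,
\]
with an absolute implicit constant.
\end{prop}

\begin{proof}
Let $r=|x|$ and $R\ge1$, and define
\[
\chi=\Big(1+\frac rR\Big)^{-3/4},\quad \varphi(r)=\int_0^r\chi^2,\quad \Psi=\frac{\varphi}r\,x,\quad b=\operatorname{div}\Psi=\chi^2+\frac{3\varphi}r.
\]
Then
\begin{equation}\label{wt}
\chi^2\le\frac\varphi r\le\min\Big(1,\frac{2R}r\Big),\qquad 0<b\le\frac{4\varphi}r,\qquad 1-\chi^3\le\frac{9r}{4R}.
\end{equation}
Let $\Gamma u=\Psi\cdot\nabla u+\frac12bu$ and $V(t)=-\int u_t\,\Gamma u\,dx$. By Lemma \ref{var}(b), $|V|\lesssim R$. Since $\Gamma$ is skew-symmetric and $u$ is radial, integration by parts gives
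\begin{equation}\label{id}
V'=\int(-\Delta u-u^2)\,\Gamma u\,dx=\int\chi^2|\nabla u|^2-\tfrac14(\Delta b)u^2-\tfrac16bu^3\,dx.
\end{equation}
To justify this for finite energy solutions, mollify the equation in $x$ with a radial kernel and pass to the limit in the time-integrated identity. This is legitimate because $u^2\in C_tL^2$, the functions $\Psi$ and $b$ are bounded and Lipschitz, and $|\Delta b|\lesssim1/r$, which Hardy's inequality controls.

We first treat the quadratic terms. We have
\begin{equation}\label{ims}
\int\chi^2|\nabla u|^2\,dx=\|\nabla(\chi u)\|_2^2+\int\chi\Delta\chi\,u^2\,dx.
\end{equation}
From $\Delta b=\varphi'''+6\varphi''/r-3(\varphi/r-\varphi')/r^2$ and $\varphi'=\chi^2$ we compute
\[
\chi\Delta\chi-\frac14\Delta b=\frac12\big(\chi\chi''-(\chi')^2\big)+\frac3{4r^2}\Big(\frac\varphi r-\chi^2\Big).
\]
This is nonnegative, by \eqref{wt} and because $\log\chi$ is convex in $r$. Now apply \eqref{GN} to $\chi u$, noting that $\|\chi u\|_2\le\mu\|Q\|_2$. With \eqref{id}, \eqref{wt} and Lemma \ref{var}(b), we get
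\begin{equation}\label{low}
\begin{split}
V'&\ge(1-\mu)\|\nabla(\chi u)\|_2^2-\frac23\int\Big(\frac\varphi r-\chi^3\Big)|u|^3\,dx\\
&\ge\frac\eta2\|\nabla(\chi u)\|_2^2-\frac32\int\min\Big(\frac rR,\frac Rr\Big)|u|^3\,dx.
\end{split}
\end{equation}

Next we show that the main term controls $\nabla(u^2)$. Since
\[
\Delta\chi=\Big(\frac{21}{16(R+r)^2}-\frac9{4r(R+r)}\Big)\chi\le0,
\]
\eqref{ims} gives $\|\chi\nabla u\|_2\le\|\nabla(\chi u)\|_2$. By radial symmetry, $r^3u^2\le2\int_r^\infty|u\,\partial_su|\,s^3\,ds\lesssim1$. As $R\ge1$, it follows that
\[
\|\chi^{-1}u\|_4^4\lesssim\int(1+r^3)u^4\,dx\lesssim\|u\|_4^4+\|u\|_2^2\lesssim1.
\]
Therefore
\[
\|\nabla(u^2)\|_{4/3}\le2\|\chi^{-1}u\|_4\|\chi\nabla u\|_2\lesssim\|\nabla(\chi u)\|_2.
\]
Integrating \eqref{low} over $[0,T]$, we obtain, uniformly in $R\ge1$,
\[
\eta N(T)^2\lesssim R+\int_0^T\!\!\int\min\Big(\frac rR,\frac Rr\Big)|u|^3\,dx\,dt.
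\]
Finally, integrate against $dR/R$ over $[1,\Lambda]$, and use $\int_0^\infty\min(\frac rR,\frac Rr)\frac{dR}R=2$.
\end{proof}

\section{Large data scattering in 4D}

\begin{proof}[Proof of Theorem \ref{large}(b)]
By Lemma \ref{var}(b), $u$ is global and Proposition \ref{key} applies with $K=2\|Q\|_2$. Since $\|u\|_3^3\le\|u\|_2\|u\|_4^2$, we get
\[
\int_0^T\|u(t)\|_3^3\,dt\lesssim\|u\|_{L^2_TL^4}^2\lesssim1+N(T)^2.
\]
Proposition \ref{vir} now gives an absolute constant $C_0>0$ such that
\[
\eta\,N(T)^2\log\Lambda\le C_0\big(\Lambda+N(T)^2\big)\qquad\text{for all }T>0,\ \Lambda>1.
\]
Choose $\Lambda=e^{2C_0/\eta}$. As $N(T)$ is finite, we conclude that $N(T)^2\le\Lambda$ for every $T$. By Proposition \ref{key} again,
\[
\|u^2\|_{L^1([0,\infty);L^2)}=\|u\|_{L^2([0,\infty);L^4)}^2\lesssim e^{2C_0/\eta}.
\]
By \eqref{crit}, $u$ lies in $S([0,\infty))$ and scatters. Reversing time completes the proof of Theorem \ref{large}, and with it the case $d=4$ of Theorem \ref{small}.
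\end{proof}

\end{document}
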